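# Speed and frequency tolerance of multimode shortcuts to equilibrium in the underdamped regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a single laser power can equilibrate several underdamped modes during a trap expansion. Any finite set of distinct modes can be equilibrated exactly with bounded power. The least time is asymptotic to $\mu^{-1}\ln Q$, where $Q$ is the quality factor and $\mu$ the largest common rate of parametric amplification. A sum rule then bounds the range of frequencies that any protocol can equilibrate. If a relative frequency error $\delta$ must be tolerated and the power can be lowered freely, the least time is of order $\ln Q+\sqrt{\delta Q}$ trap periods. The best possible speed-up thus goes from $Q/\ln Q$ for known frequencies to $\sqrt Q$ for a broad band. All results are analytical.

---

Engineered swift equilibration drives a Brownian particle to a new equilibrium before it would get there by itself. The method was introduced for overdamped motion [1] and later extended to include inertia [2]. Raynal *et al.* [3] realized it with a levitated nanoparticle and accelerated the relaxation of one axis 17-fold. However, the laser power sets the stiffness of all three axes at once. Their five-fold protocol also equilibrated the other axes, whereas the 17-fold one left the axial mode out of equilibrium. They left open the design of fast multidimensional shortcuts and the limits on their robustness.

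Later work on underdamped particles has mostly concerned one mode. Baldovin *et al.* [4] obtained minimum-work protocols under stiffness bounds, together with a threshold duration based on three constant steps. They noted that more steps might be faster, but found no example. Other studies treat optimal equilibration [5] and the lowest reachable temperature [6]. Several modes have been squeezed [7] or refocused [8] with one intensity waveform, but these tasks do not require the bath to supply a prescribed entropy to each mode. Frequency-robust shortcuts are known for transport [9,10], where the control is an additive force.

Here we answer both questions of Ref. [3] for harmonic expansions at weak damping. We obtain the least time for any number of modes, with its sharp leading coefficient. We also obtain its dependence on the frequency tolerance, up to constant factors. The proofs are in the Supplementary Information.

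A mode of frequency $\omega$ obeys

$$
\dot x=v,\qquad \dot v=-\Gamma v-\omega^2u(t)\,x+\sqrt{2\Gamma k_BT/m}\;\xi(t), \tag{1}
$$

where $\xi$ is unit white noise. The relative laser power $u$ is common to all modes. It equals $1$ for $t<0$ and $\chi\in(0,1)$ for $t>t_f$. A protocol is *admissible* if it is piecewise continuous and $u_-\le u\le u_+$, where $0\le u_-\le\chi$ and $1\le u_+<\infty$. The choice $u_+=1$ is allowed, so no extra power is needed. We consider $N$ uncoupled modes with frequencies $\omega_1<\dots<\omega_N$ and set $Q=\omega_1/\Gamma$.

Each mode starts in equilibrium and stays centered and Gaussian. Let $\Sigma$ be the covariance matrix of $(\omega x,v)$ in units of $k_BT/m$. It starts at $\mathbf 1$, and its target is $\Sigma_f=\mathrm{diag}(1/\chi,1)$. We measure the final error by the operator norm

$$
\mathcal E(\omega)=\big\|\Sigma_f^{-1/2}\,\Sigma(t_f)\,\Sigma_f^{-1/2}-\mathbf 1\big\| .
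$$

A slow expansion without heat exchange leaves the error $1-\sqrt\chi$. We therefore fix an accuracy $0<\varepsilon<1-\sqrt\chi$, which a sudden step reaches in a time of order $1/\Gamma$. Two times are of interest:

- $t_{\rm ex}$, the infimum of the durations of admissible protocols with $\mathcal E(\omega_j)=0$ for all $j$;
- $t(\delta)$, the same infimum under the requirement that $\mathcal E(\omega)\le\varepsilon$ whenever $|\omega-\omega_j|\le\delta\omega_j$ for some $j$.

We begin with known frequencies. An expansion must increase the phase-space area of every mode, and only the bath can do this. Velocity noise adds area fastest when the distribution is wide in position. One should therefore stretch the distribution, let the noise act, and undo the stretch. The amplification of noise by squeezing is familiar (see, e.g., Ref. [11]), as are logarithmic times in frictionless parametric control [12]. The difficulty here is to meet $3N$ conditions exactly with one control, while the noise acts throughout.

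Let $D(a)=\mathrm{diag}(e^{-a},e^{a})$. Consider the admissible protocols whose frictionless propagator is $D(a)$ for all $N$ modes, and let $\mu$ be the supremum of $a$ divided by the duration. This rate is positive and finite, and does not depend on $\Gamma$.

**Theorem 1.** *For any $N$, exact simultaneous equilibration is possible for all sufficiently large $Q$, and*

$$
\lim_{Q\to\infty}\frac{t_{\rm ex}}{\ln Q}=\lim_{Q\to\infty}\frac{t(0)}{\ln Q}=\frac1\mu . \tag{2}
$$

For $N=1$, finding $\mu$ is a version of the classical problem of pumping a swing [13]. With $\omega_\pm=\omega_1\sqrt{u_\pm}$, it is the positive root of

$$
\frac12\ln\frac{\omega_+^2+\mu^2}{\omega_-^2+\mu^2}
=\frac{\mu}{\omega_-}\arctan\frac{\omega_-}{\mu}
+\frac{\mu}{\omega_+}\Big(\pi-\arctan\frac{\omega_+}{\mu}\Big). \tag{3}
$$

In the limit $u_-=0$ this gives $\mu\approx0.244\,\omega_+$. For $N>1$ we have only the variational definition of $\mu$.

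The speed-up over natural relaxation is thus of order $Q/\ln Q$, on all axes together. By comparison, when $u_->0$, the three-step protocols of Ref. [4] need a time of order at least $1/\Gamma$ even for one mode (Note S1).

We now turn to robustness. The next result holds at any damping and needs no upper bound on the power.

**Theorem 2.** *Take any piecewise continuous protocol with $u\ge u_-$, and any $\omega_0>0$. Let $\mathcal W$ be the set of frequencies in $(0,\omega_0]$ for which $\mathcal E(\omega)\le\varepsilon$. Its total length satisfies*

$$
\frac{|\mathcal W|}{\omega_0}\le\frac{\pi}{2}\,\frac{1+\varepsilon}{1-\sqrt\chi-\varepsilon}\,
\big(e^{2\Gamma t_f}-1\big)\,
\min\Big\{1+\frac1{\sqrt\chi}+\omega_0t_f,\ \frac{2}{\sqrt{u_-}}\Big\}. \tag{4}
$$

The proof reads time as the coordinate along a transmission line. The area gained by a successfully equilibrated mode is then bounded by a local density of states, whose frequency integral is limited by analyticity. This reasoning is borrowed from Bode–Fano and power–bandwidth limits [14,15].

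Equation (4) shows that logarithmic-time shortcuts are necessarily narrowband. It also shows that, for a fixed band and fixed $u_->0$, the speed-up stays bounded as $Q\to\infty$. Large broadband speed-ups require a trap that can be made very soft. With that freedom, the dependence on duration and bandwidth in Eq. (4) is attained.

**Theorem 3.** *Let $u_-=0$. There are constants $c,C,Q_0>0$, depending only on $\chi,\varepsilon,u_+$ and the frequency ratios, such that for all $Q\ge Q_0$ and $0\le\delta\le1/2$,*

$$
c\big(\ln Q+\sqrt{\delta Q}\big)\le\omega_1t(\delta)\le C\big(\ln Q+\sqrt{\delta Q}\big). \tag{5}
$$

*Below a fixed positive value of $\delta$, the upper bound is achieved by protocols that are also exact at every $\omega_j$. If $\delta=o(\ln^2Q/Q)$, then $t(\delta)\sim\mu^{-1}\ln Q$.*

At the broadband end, the optimal scaling is reached by a protocol that needs only a lower bound on the frequencies:

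$$
u(t)=\Big[\min\big\{1+st,\ \chi^{-1/2}+s(t_f-t)\big\}\Big]^{-2},
\qquad t_f\simeq2\sqrt{\frac{\chi^{-1/2}-1}{s\,\Gamma}} . \tag{6}
$$

It joins two ramps of constant adiabatic parameter, a shape known from frictionless cooling [16]. For $\Gamma\ll s$, its error is $O(s/\omega+\sqrt{\Gamma/s})$ at every frequency $\omega\ge s$.

For the axial mode of Ref. [3], the broadband time scale $(\omega_z\Gamma)^{-1/2}$ is about 9 µs. This lies between the 26 µs protocol that worked on all axes and the 7.75 µs one that did not. The comparison is only indicative. At that moderate $Q$ the right side of Eq. (4) exceeds one, and our asymptotic theorems make no numerical prediction.

To conclude, one laser power is enough to equilibrate any finite set of distinct modes in a time $\mu^{-1}\ln Q$. Tolerating a frequency error adds a time of order $\sqrt{\delta Q}/\omega_1$, and no protocol does better in order of magnitude. These statements concern the harmonic model (1), with jumps in power allowed. Any large speed-up requires a large transient position variance (Note S1), so anharmonicity will limit the usable range of $Q$ in a real tweezer. Including it, and finding the sharp coefficient of $\sqrt{\delta Q}$, remain open.

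---

# Supplementary Information

We write $e_1,e_2$ for the standard basis of $\mathbb R^2$. From Note S3 on, time is measured in units of $1/\omega_1$, so that $\Gamma=1/Q$. The symbols $c$, $C$ and $O(\cdot)$ involve constants independent of $Q$ and $\delta$.

## S1. Evolution of the covariance

Let $M(t)$ be the noiseless propagator of $(\omega x,v)$. Put $p(t)=e^{\Gamma t}$ and $p_f=p(t_f)$, so that $\det M=1/p$. Solving Eq. (1) gives

$$
\Sigma(t_f)=M(t_f)(\mathbf 1+H)M(t_f)^{\mathsf T},\qquad
H=2\Gamma\int_0^{t_f}bb^{\mathsf T}dt,\qquad
b=M^{-1}e_2=p\begin{pmatrix}-M_{12}\\ M_{11}\end{pmatrix}. \tag{S1}
$$

Suppose that $\mathcal E(\omega)\le\varepsilon$. Since $H\ge0$,

$$
\|\Sigma_f^{-1/2}M(t_f)\|^2\le1+\varepsilon . \tag{S2}
$$

The determinant $\det(\mathbf 1+H)=p_f^2\det\Sigma(t_f)$ lies between $p_f^2(1-\varepsilon)^2/\chi$ and $p_f^2(1+\varepsilon)^2/\chi$. Using $1+\operatorname{tr}H\le\det(\mathbf 1+H)\le(1+\tfrac12\operatorname{tr}H)^2$ and $p_f\ge1$, we obtain

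$$
\frac{2p_f}{\sqrt\chi}\,(1-\sqrt\chi-\varepsilon)\le\operatorname{tr}H\le\frac{p_f^2(1+\varepsilon)^2}{\chi}. \tag{S3}
$$

Three remarks follow.

1. At constant $u$, the quantity $u\omega^2x^2+v^2$ does not increase along noiseless solutions. A bounded number of constant steps with $u_->0$ therefore keeps $M$ bounded, and (S3) forces $\Gamma t_f\ge c$.
2. Since $\Sigma_{11}\ge M_{11}^2+M_{12}^2$, any successful protocol with $\Gamma t_f\le1$ has $\max_t\Sigma_{11}\ge c/(\Gamma t_f)$.
3. For an exact compression ($\chi>1$), the inequality $\det(\mathbf 1+H)\ge1$ gives $t_f\ge\ln\chi/(2\Gamma)$. This elementary phase-space bound is the reason we consider expansions.

## S2. Sum rule and proof of Theorem 2

Set $z=-i\omega$ and continue to $\operatorname{Re}z\ge0$, $z\ne0$. The noiseless equation becomes $\frac{d}{dt}(p\dot x)=z^2pux$. Let $f$ and $g$ be its solutions with

$$
f(0)=1,\quad\dot f(0)=z,\qquad g(t_f)=1,\quad\dot g(t_f)=-z\sqrt\chi .
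$$

Integration by parts gives

$$
\frac{p\dot f\bar f}{z}=1+\int_0^tp\Big(zu|f|^2+\frac{|\dot f|^2}{z}\Big)dt',\qquad
-\frac{p\dot g\bar g}{z}=p_f\sqrt\chi+\int_t^{t_f}p\Big(zu|g|^2+\frac{|\dot g|^2}{z}\Big)dt'. \tag{S4}
$$

Because $u\ge0$, both expressions have positive real part. Thus $f$ and $g$ never vanish, and $Y_-=p\dot f/(zf)$ and $Y_+=-p\dot g/(zg)$ have positive real part. Define

$$
Z(t,z)=\frac1{Y_-+Y_+}=\frac{fg}{\alpha},\qquad \alpha=\frac{p(\dot fg-f\dot g)}{z},
$$

where $\alpha$ does not depend on $t$. The function $Z$ is analytic for $\operatorname{Re}z>0$, continuous up to the imaginary axis away from $0$, and has positive real part.

**Real frequencies.** For real $\omega$ the integrals in (S4) are purely imaginary. Hence

$$
\operatorname{Re}Z=|Z|^2\operatorname{Re}(Y_-+Y_+)=\frac{|g|^2+p_f\sqrt\chi\,|f|^2}{|\alpha|^2}.
$$

Moreover, $f=M_{11}-iM_{12}$ and $\dot f/z=M_{22}+iM_{21}$. Evaluating $\alpha$ at $t_f$ and writing $B=\Sigma_f^{-1/2}M(t_f)$, we find

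$$
\alpha/p_f=(B_{11}+B_{22})+i(B_{21}-B_{12}).
$$

Since $\det B>0$, the modulus of this number is the sum of the two singular values of $B$. For $\omega\in\mathcal W$, Eq. (S2) therefore gives $|\alpha|^2\le4(1+\varepsilon)p_f^2$, and so

$$
|f|^2\le4(1+\varepsilon)\,p_f\,\chi^{-1/2}\operatorname{Re}Z .
$$

Insert this in $\operatorname{tr}H=2\Gamma\int p^2|f|^2dt$ and use (S3):

$$
1-\sqrt\chi-\varepsilon\le4(1+\varepsilon)\,\Gamma\int_0^{t_f}p^2\operatorname{Re}Z(t,-i\omega)\,dt
\qquad(\omega\in\mathcal W). \tag{S5}
$$

**Frequency integral.** By the Herglotz representation, a positive harmonic function on a half-plane is at least the Poisson integral of its boundary values. Since $\operatorname{Re}Z$ is even in $\omega$,

$$
\frac2\pi\int_0^\infty\frac{\omega_0}{\omega_0^2+\omega^2}\operatorname{Re}Z(t,-i\omega)\,d\omega\le Z(t,\omega_0). \tag{S6}
$$

**Bound at real $z$.** At $z=\omega_0$, the functions $Y_\pm$ are positive and satisfy

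$$
\dot Y_-=\omega_0\,(pu-Y_-^2/p),\qquad -\dot Y_+=\omega_0\,(pu-Y_+^2/p),
$$

with $Y_-(0)=1$ and $Y_+(t_f)=p_f\sqrt\chi$. Dropping the term $pu$ and using $p\ge1$ gives

$$
1/Y_-\le1+\omega_0t,\qquad 1/Y_+\le\chi^{-1/2}+\omega_0(t_f-t).
$$

Also, each right-hand side above is at least $\omega_0(u_--Y_\pm^2)$, so $Y_\pm\ge\sqrt{u_-}$ by comparison. Since $4/(Y_-+Y_+)\le1/Y_-+1/Y_+$, we conclude that $4Z(t,\omega_0)$ is at most the minimum appearing in Eq. (4).

Now integrate (S5) over $\mathcal W$ with the weight in (S6), which is at least $1/(\pi\omega_0)$ on $\mathcal W$. Using $\Gamma\int p^2dt=(e^{2\Gamma t_f}-1)/2$ gives Eq. (4). ∎

## S3. Frictionless building blocks

The frictionless propagators satisfy

$$
\dot\Phi_j=\omega_j\begin{pmatrix}0&1\\-u&0\end{pmatrix}\Phi_j,\qquad \Phi_j(0)=\mathbf 1 .
$$

Together they form an element of $\mathcal G=SL(2,\mathbb R)^N$. The first lemma is an application of standard controllability arguments on Lie groups [17].

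**Lemma 1.** *Let $X$ range over a bounded set of $N$-tuples of traceless real matrices. There are protocols with propagator $e^X$ that use only the values $1$ and $\chi$. They have a fixed number of steps, whose durations are positive, bounded and continuous in $X$.*

*Proof.* The two generators span the tuples $U=(\omega_je_1e_2^{\mathsf T})_j$ and $V=(\omega_je_2e_1^{\mathsf T})_j$. Taking the commutator with $[U,V]$ multiplies their $j$th components by $\pm2\omega_j^2$. The $\omega_j^2$ are distinct, so a Vandermonde argument isolates each component. The generators thus generate the Lie algebra of $\mathcal G$.

Under this rank condition, Krener's theorem [18] provides a sequence of steps, with positive durations, at which the map from durations to propagators is a local diffeomorphism. So on some open set $\mathcal O\subset\mathcal G$, the durations are continuous functions of the propagator.

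At constant $u>0$ the flow is quasiperiodic, so each backward flow is a limit of forward flows. The closure of the reachable set therefore contains the group generated by the two flows, which is $\mathcal G$. Choose a reachable $g_0\in\mathcal O^{-1}$. Then $g_0\mathcal O$ is a neighborhood of the identity that is realized continuously. For a fixed large $k$, all $e^{X/k}$ lie in a compact part of it. Repeating the corresponding protocol $k$ times gives $e^X$. ∎

In particular, the modes can be rotated independently in bounded time. Lemma 1 also gives $\mu>0$, and Grönwall's inequality gives $\mu<\infty$.

**Lemma 2.** *Consider an admissible protocol of duration $t$. Suppose that for each $j$ there is a $t_j\in[0,t]$ with*

$$
\ln\|\Phi_j(t_j)\|+\ln\|\Phi_j(t)\Phi_j(t_j)^{-1}\|\ge a\ge0 .
$$

*Then $a\le\mu(t+C_0)$, where $C_0$ depends only on $\chi$ and the frequencies.*

*Proof.* Call the logarithm of the norm of a propagator its gain. For mode $j$, cut $[0,t]$ at $t_j$ and at a variable point $r$. Let $\beta_j(r)$ be the sum of the gains of the intervals before $r$, minus the sum for those after $r$. This function is continuous, with $\beta_j(0)\le-a$ and $\beta_j(t)\ge a$. Hence $\beta_j(r_j)=a$ for some $r_j$.

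By the singular value decomposition, a propagator of gain $\lambda$ equals $D(\lambda)$ up to a rotation on each side. The same holds with $D(-\lambda)$. Choose the positive sign before $r_j$ and the negative sign after it.

At both ends and at every cut, insert a block from Lemma 1 that cancels these rotations for the modes concerned and is the identity for the others. At most $2N+2$ blocks are needed. The new protocol has propagator $D(a)$ for every mode, and the claim follows from the definition of $\mu$. ∎

**Derivation of Eq. (3).** Let $N=1$. Between consecutive zeros of a solution $x$, the ratio $w=\dot x/x$ falls from $+\infty$ to $-\infty$, with $\dot w=-(\omega_1^2u+w^2)$. For $\lambda>0$ we have $d(\ln|x|-\lambda t)=(w-\lambda)\,dt$. The logarithm of the ratio of the speeds at the two zeros, minus $\lambda$ times the elapsed time, is therefore at most

$$
\Pi(\lambda)=\lim_{\Lambda\to\infty}\left[\int_\lambda^{\Lambda}\frac{w-\lambda}{\omega_-^2+w^2}\,dw+\int_{-\Lambda}^{\lambda}\frac{w-\lambda}{\omega_+^2+w^2}\,dw\right].
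$$

Equality holds when $u=u_-$ for $w>\lambda$ and $u=u_+$ for $w<\lambda$. The function $\Pi$ decreases strictly from a positive value to $-\infty$, and $\Pi(\lambda)=0$ is Eq. (3) with $\mu=\lambda$.

Let $\lambda$ be this root. A protocol with propagator $D(a)$ carries a solution from one zero to a later zero with speed ratio $e^a$, so $\mu\le\lambda$. Repeating the extremal half-period and applying Lemma 2 with $t_1=0$ gives $\mu\ge\lambda$.

## S4. Effect of weak damping and frequency errors

We allow a friction $\gamma$ and a noise $\sqrt{2\Theta}\,\xi$ with $\Theta\ge\gamma$. For a protocol of duration $t$, define

$$
b_j=\Phi_j^{-1}e_2,\qquad H_j=2\Theta\int_0^t b_jb_j^{\mathsf T}dt',\qquad \mathcal S_j=\int_0^tu\,|b_j|^2dt' .
$$

**Lemma 3.** *Let $|\omega-\omega_j|\le\delta\omega_j$ with $\delta\le1/2$. Suppose that $\Sigma(0)$, $H_j$ and the final propagator $\Phi_j(t)$ have norm at most $K$, and that $\rho=\gamma(1+t)+\delta(1+\mathcal S_j)\le1$. Then*

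$$
\Sigma(t)=\Phi_j(t)\,[\Sigma(0)+H_j]\,\Phi_j(t)^{\mathsf T}+O(\rho),
$$

*with a constant depending only on $K$ and $\omega_j$.*

The lemma does not require $\Phi_j$ to be bounded at intermediate times.

*Proof.* Put $y=e^{\gamma t'/2}x$. Then

$$
\begin{pmatrix}\omega_jy\\ \dot y\end{pmatrix}=e^{\gamma t'/2}J\begin{pmatrix}\omega x\\ v\end{pmatrix},\qquad
J=\begin{pmatrix}\omega_j/\omega&0\\ \gamma/2\omega&1\end{pmatrix}=\mathbf 1+O(\rho).
$$

This vector obeys the frictionless equation of mode $j$, with the noise multiplied by $e^{\gamma t'/2}$ and with $u$ replaced by $u+\Delta$, where

$$
\Delta=(\omega^2/\omega_j^2-1)\,u-\gamma^2/4\omega_j^2 .
$$

Write its propagator as $\Phi_jU$. Then $\dot U=-\omega_j\Delta\,\Phi_j^{-1}e_2e_1^{\mathsf T}\Phi_j\,U$. The matrix multiplying $U$ has norm $\omega_j|\Delta||b_j|^2$, and

$$
\int_0^t|\Delta||b_j|^2dt'\le3\delta\mathcal S_j+\frac{\gamma^2}{8\Theta\omega_j^2}\operatorname{tr}H_j=O(\rho).
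$$

Grönwall's inequality gives $U^{\pm1}=\mathbf 1+O(\rho)$ at all times. The final covariance of $(\omega_jy,\dot y)$ is

$$
\Phi_jU\Big[J\Sigma(0)J^{\mathsf T}+2\Theta\int_0^te^{\gamma t'}U^{-1}b_jb_j^{\mathsf T}U^{-\mathsf T}dt'\Big]U^{\mathsf T}\Phi_j^{\mathsf T}.
$$

Replacing $U$, $J$ and the exponentials by unity costs $O(\rho)$. ∎

## S5. Lower bounds on the duration

Suppose that an admissible protocol has $\mathcal E(\omega_j)\le\varepsilon$ for all $j$. We may assume $t_f\le Q$, since otherwise the bounds below are trivial. Then $p_f\le e$.

Use the change of variables of Lemma 3 with $\omega=\omega_j$ and $\gamma=\Gamma$. The matrix $\tilde\Phi=e^{\Gamma t/2}JMJ^{-1}$ is the frictionless propagator for the control $u-\Gamma^2/4\omega_j^2$. The upper bound in (S3) gives $\Gamma\int|\tilde\Phi^{-1}e_2|^2dt\le C$.

The same Grönwall estimate, now with $\tilde\Phi$ as the reference, yields $\Phi_j=\tilde\Phi\,(\mathbf 1+O(\Gamma))$. Thus $\|\Phi_j(t)\|$ and $\|M(t)\|$ agree within constant factors at all times.

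The lower bound in (S3) now provides a time $t_j$ with $\|\Phi_j(t_j)\|^2\ge cQ/t_f$. Equation (S2) gives $\|\Phi_j(t_f)\|\le C$. A matrix in $SL(2,\mathbb R)$ has the same norm as its inverse, so

$$
\|\Phi_j(t_f)\Phi_j(t_j)^{-1}\|\ge\|\Phi_j(t_j)\|/C .
$$

Lemma 2 gives $\ln(Q/t_f)-C\le\mu(t_f+C_0)$. Consequently, for large $Q$,

$$
\mu\,t(0)\ge\ln Q-\ln\ln Q-C . \tag{S7}
$$

Since $t_{\rm ex}\ge t(0)$, this is the lower bound in Theorem 1.

For Theorem 3, apply Eq. (4) with $\omega_0=2$. The band around $\omega_1=1$ gives $|\mathcal W|\ge2\delta$, and (S7) gives $t_f\ge1$ for large $Q$. Hence $\delta\le Ct_f^2/Q$. Together with $t(\delta)\ge t(0)$ and (S7), this proves the lower bound in Eq. (5).

## S6. Ramps and the broadband protocol

For a scale $\ell(t)\ge1$, let $\hat\Sigma$ be the covariance of $(\omega x/\sqrt\ell,\ \sqrt\ell\,v)$. The initial state is $\hat\Sigma=\mathbf 1$ at $\ell=1$. The target is $\hat\Sigma=\chi^{-1/2}\mathbf 1$ at $\ell=\chi^{-1/2}$, where $\mathcal E=\|\sqrt\chi\,\hat\Sigma-\mathbf 1\|$. A *ramp* is a protocol $u=\ell^{-2}$ with constant slope $\dot\ell=\pm s$.

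**Lemma 4.** *Consider a ramp of duration $t\le1/\Gamma$, with $s\le\omega$. Put $I=\Gamma\int\ell\,dt'$ and $\zeta=s/\omega+\Gamma t$. The ramp acts as $\hat\Sigma\mapsto V\hat\Sigma V^{\mathsf T}+\mathcal N$, where $V$ is within $O(\zeta)$ of a rotation and*

$$
\mathcal N=I\,\mathbf 1+O\big(\zeta I+\Gamma\ell_{\max}^2/\omega\big).
$$

*The constants are absolute.*

*Proof.* The scaled variables have noise $\sqrt{2\Gamma\ell}\,\xi\,e_2$ and drift matrix

$$
\frac\omega\ell A-\Gamma e_2e_2^{\mathsf T},\qquad
A=\begin{pmatrix}-q&1\\-1&q\end{pmatrix},\qquad q=\frac{\dot\ell}{2\omega}.
$$

Here $A^2=-\nu^2\mathbf 1$ with $\nu=\sqrt{1-q^2}$. Without friction, the propagator between two times is $\cos\varphi\,\mathbf 1+\nu^{-1}\sin\varphi\,A$, where $\varphi=\nu\omega\int dt'/\ell$. This is a rotation by $\varphi$ up to $O(s/\omega)$. It is bounded, so friction changes it by $O(\Gamma t)$.

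Up to $O(\zeta I)$, the noise term is therefore $I\,\mathbf 1$ plus a matrix built from the real and imaginary parts of

$$
\Gamma\int\ell\,e^{2i\varphi}dt'=\frac{\Gamma}{\nu\omega}\int\ell^2e^{2i\varphi}\,|d\varphi| .
$$

Since $\ell$ is monotone, integration by parts bounds this by $O(\Gamma\ell_{\max}^2/\omega)$. ∎

For the protocol (6), ramp from $1$ up to $\ell_*$ and then down to $\chi^{-1/2}$. Choose $\ell_*$ so that the total value of $I$ is

$$
\frac{\Gamma}{2s}\big(2\ell_*^2-1-\chi^{-1}\big)=\chi^{-1/2}-1 .
$$

The duration is $t_f=(2\ell_*-1-\chi^{-1/2})/s$, which gives the asymptotic value in Eq. (6). For $\Gamma\ll s$ we have $\Gamma\ell_*^2=O(s)$ and $\Gamma t_f=O(\sqrt{\Gamma/s})$. Two applications of Lemma 4 give, for every $\omega\ge s$,

$$
\mathcal E(\omega)=O\big(s/\omega+\sqrt{\Gamma/s}\big). \tag{S8}
$$

## S7. Construction of the fast protocols

### Parameters

Fix an admissible amplifying block $\mathsf A$, of duration $t_A$, with frictionless propagator $D(a)$ for all modes and $a>0$. Lemma 1 supplies three more blocks:

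- an idle block $\mathsf I$ of positive duration, whose propagator is the identity;
- two blocks with propagators $R$ and $R^{-1}$, where $R$ is the quarter turn, so that $RD(a)R^{-1}=D(-a)$.

Constants may depend on these blocks, but not on the parameters introduced next.

Take a small slope $s$, and a number $G$ such that

$$
s^{-2}\le G\le Q,\qquad \delta G\le s . \tag{S9}
$$

Define

$$
L=\sqrt{Q/G},\qquad\tau=\min(L,G),\qquad\ell_0=L/\tau,\qquad
n=\Big\lfloor\frac{\ln(G/\tau)}{2a}\Big\rfloor .
$$

Then $\tau\ge1$, $\ell_0\ge1$ and $e^{-2a}G\le\tau e^{2na}\le G$. Moreover, $\ell_0=1$ or $n=0$.

The protocol has three stages:

1. a ramp from $\ell=1$ to $\ell_0$;
2. a core $u=\ell_0^{-2}u_c(t/\ell_0)$, with $t$ counted from the start of the stage;
3. a ramp from $\ell_0$ to $\chi^{-1/2}$.

Both ramps have $\Gamma\ell_{\max}^2=O(1/G)=O(s^2)$. Lemma 4 therefore gives $\zeta=O(s)$ and $\mathcal N=O(s)$ for all $\omega\ge1/2$. In particular, the core receives $\hat\Sigma=\mathbf 1+O(s)$.

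In the scaled variables at $\ell=\ell_0$, with time $t/\ell_0$, the core is the system of Note S4 with control $u_c$ and

$$
\gamma=\Gamma\ell_0,\qquad \Theta=\Gamma\ell_0^2=\frac1{G\tau^2}.
$$

In chronological order, $u_c$ consists of

$$
D(\theta),\qquad
\underbrace{\mathsf A^n,\quad\mathsf I_\tau,\quad R^{-1},\quad\mathsf A^n,\quad R}_{\text{middle part}},\qquad F .
$$

Here $\mathsf I_\tau$ is the idle block slowed by the factor $\tau$, that is, $\tau^{-2}u_{\mathsf I}(t/\tau)$. Its propagator is still the identity. The first and last blocks have propagators $D(\theta_j)$ and $F_j$ on mode $j$, and are chosen below.

### Noise collected in the middle part

The middle part has total propagator $RD(na)R^{-1}D(na)=\mathbf 1$. Let $\Phi$ be its running propagator for mode $j$.

Outside $\mathsf I_\tau$, we have $\Phi=WD(ka)$ with $W$ bounded and $0\le k\le n$. Each value of $k$ occurs for a bounded time.

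During $\mathsf I_\tau$, the first row of $\Phi$ is $(e^{-na}W_{11},\ \tau e^{na}W_{12})$, where $W$ is now the running propagator of $\mathsf I$ at time $t/\tau$. The entry $W_{12}$ is not identically zero.

Summing the geometric series over $k$ and adding the contribution of $\mathsf I_\tau$, we find

$$
c\,\tau^2G\le\int\Phi_{12}^2\,dt\le C\tau^2G,\qquad
\int\Phi_{11}^2\,dt\le C\tau,\qquad
\int u_c\,(\Phi_{11}^2+\Phi_{12}^2)\,dt\le CG .
$$

Recall that $b_j=(-\Phi_{12},\Phi_{11})^{\mathsf T}$. The noise matrix of the middle part is therefore

$$
h_j\,e_1e_1^{\mathsf T}+O(G^{-1/2}),\qquad c\le h_j\le C, \tag{S10}
$$

where the off-diagonal entries are bounded by the Cauchy–Schwarz inequality. The numbers $h_j$ do not depend on $\theta$ or $F$.

### Exact matching

Let $\mathcal B$ be the compact convex set of tuples $\Psi=(\Psi_1,\dots,\Psi_N)$ of symmetric matrices with

$$
\|\Psi_j-\chi^{-1/2}\mathbf 1\|\le\tfrac12(\chi^{-1/2}-1).
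$$

On $\mathcal B$, each $\det\Psi_j$ is bounded away from $1$ from above. Define $\theta_j$ and $F_j$ by

$$
1+h_je^{2\theta_j}=\det\Psi_j,\qquad
F_j=\Psi_j^{1/2}\,\mathrm{diag}\big(e^{-2\theta_j}+h_j,\ e^{2\theta_j}\big)^{-1/2}. \tag{S11}
$$

The $\theta_j$ are uniformly bounded, and $\det F_j=1$. Each $F_j$ is a product of two positive matrices of unit determinant with bounded logarithms. Lemma 1 therefore realizes the first and last blocks in bounded time, continuously in $\Psi$. These blocks add $O(\Theta)$ to the noise matrix and $O(1)$ to $\mathcal S_j$.

For the whole core, $\Phi_j$ at the final time and $H_j$ are bounded, and $\mathcal S_j\le CG$. By (S9), the parameter of Lemma 3 satisfies

$$
\rho\le C\,\frac{1+n+\tau}{G\tau^2}+C\delta G=O(s).
$$

Hence, for every $\omega$ in the $j$th band, the covariance at the end of the core is

$$
F_j\big[D(\theta_j)^2+h_je_1e_1^{\mathsf T}\big]F_j^{\mathsf T}+O(s)=\Psi_j+O(s), \tag{S12}
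$$

uniformly on $\mathcal B$.

Let $\mathcal F(\Psi)$ be the tuple of these covariances at the nominal frequencies $\omega_j$. It is continuous in $\Psi$. Let $\Psi^*$ be the tuple that the last ramp sends exactly to the target at those frequencies. It does not depend on $\Psi$, and Lemma 4 gives $\Psi_j^*=\chi^{-1/2}\mathbf 1+O(s)$.

For small $s$, the continuous map

$$
\Psi\mapsto\Psi^*+\Psi-\mathcal F(\Psi)
$$

sends $\mathcal B$ into itself. Brouwer's theorem gives a fixed point, at which $\mathcal F(\Psi)=\Psi^*$. The corresponding protocol has $\mathcal E(\omega_j)=0$ for every $j$.

At the fixed point, $\Psi_j=\chi^{-1/2}\mathbf 1+O(s)$. Equation (S12) and Lemma 4 then give $\mathcal E(\omega)=O(s)$ throughout all the bands. We now fix $s$ small enough that this error is at most $\varepsilon$.

### Duration

The ramps last $O(\ell_0/s)$. The core lasts $\ell_0[2nt_A+O(\tau)]$, and $\ell_0=1$ whenever $n>0$. Therefore

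$$
t_f\le\frac{t_A}{a}\ln G+\frac Cs\sqrt{\frac QG}. \tag{S13}
$$

*End of the proof of Theorem 1.* Take $\delta=0$ and $G=Q\ge s^{-2}$. Then $\tau=\ell_0=1$, so the protocol is admissible for the given $u_\pm$. Equation (S13) gives $t_{\rm ex}\le(t_A/a)\ln Q+O(1)$. The ratio $a/t_A$ can be chosen arbitrarily close to $\mu$. Together with (S7), this proves Eq. (2). ∎

*End of the proof of Theorem 3.* With $u_-=0$, all the protocols above are admissible. For $\delta\le s^3$, take $G=\min(Q,s/\delta)$, which satisfies (S9). We obtain a protocol that is exact at the nominal frequencies and has

$$
t_f\le\frac{t_A}{a}\ln Q+C_s\big(1+\sqrt{\delta Q}\big),
$$

where $C_s$ depends on the fixed slope $s$. This gives the upper bound in Eq. (5) in that range. With (S7), it also gives the asymptotic statement for $\delta=o(\ln^2Q/Q)$.

For $s^3<\delta\le1/2$, use the protocol (6) with a fixed small slope. By (S8), its error is at most $\varepsilon$ for all $\omega\ge1/2$ once $Q$ is large. Its duration is $O(\sqrt Q)$, which is $O(\sqrt{\delta Q})$ in this range. The lower bound was proved in Note S5. ∎
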